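\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\qq}{\mathbb{Q}}\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\bm}{\mathbf{m}}
\title{Real elliptic surfaces and totally real extensions\\ with orthogonal Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $p=3,5,7$ and all sufficiently large odd $n$, we realize the simple group $\Omega_n(p)$ as the Galois group of a regular extension of $\qq(t)$ with totally real specializations. For large even $n$ we obtain an almost simple group $P\Omega_n^\pm(p).2$. These appear to be the first infinite families of simple groups of Lie type in odd characteristic known to occur for totally real number fields. Hodge theory prevents complex conjugation from acting as a scalar on a geometric local system with infinite monodromy. We remove the unwanted eigenspace modulo $p$ by using real elliptic surfaces with many fibers of type $I_p$.
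\end{abstract}

\section{Introduction}
Many infinite families of finite simple groups are known to be Galois groups over $\qq$. Much less is known when the field is required to be totally real. This requirement cannot be avoided in the long run: as Serre observed, if every finite group occurs over $\qq$, then every finite group occurs for a totally real field (see \cite{KM}).

Covers with three branch points do not give such fields for simple groups (cf.\ \cite[Chapter I, Example 10.2]{MM}). For groups of Lie type, progress has mostly been made one group at a time, by computing Hurwitz spaces. K\"onig \cite{Ko} treated $PGL_2(11)$ and $PSL_3(3)$, as well as $M_{22}$ and $Aut(M_{22})$. Barth, K\"onig and Wenz \cite{BKW} treated $PSp_6(2)$, and Karabiyik \cite{Ka} recently obtained $SL_2(13)$ and $SL_2(19)$. By contrast, without the reality condition all groups $\Omega_n(p)$ with $n\ge5$ odd and $p$ odd occur regularly, by work of Reiter \cite{Re} and Zywina \cite{Zy}.

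There is a reason for this gap. Large groups of Lie type are usually obtained by reducing a piece of the cohomology of a family of varieties modulo $p$. At a real point, complex conjugation exchanges $H^{a,b}$ and $H^{b,a}$. It can therefore be a scalar only if all classes have type $(a,a)$, and then the monodromy is finite already in characteristic zero. For odd $p$, the eigenvalues $\pm1$ remain distinct after reduction. We get around this difficulty for three odd primes.

\begin{theorem}\label{main}
Let $p\in\{3,5,7\}$ and let $n$ be sufficiently large. Let $\bar G$ be the simple group $\Omega_n(p)$ if $n$ is odd, and the group $P\Omega_n^\varepsilon(p).2$ of Section \ref{orth} if $n$ is even. Then there is a regular Galois extension of $\qq(t)$ with group $\bar G$ whose specializations at all rational points of some open interval are totally real. In particular, $\bar G$ is the Galois group of infinitely many linearly disjoint totally real number fields.
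\end{theorem}

We use real elliptic surfaces of geometric genus $k-1$ on which the smaller eigenspace of complex conjugation, modulo the trivial lattice, has the least dimension allowed by Hodge theory, namely $k-1$. The surfaces also have $k-1$ fibers of type $I_p$. Each of these contributes a line to the radical of the intersection form modulo $p$, and these lines will fill up the small eigenspace exactly. Table \ref{overview} lists the families.

\begin{table}[ht]\centering
\begin{tabular}{cclcc}
$p$&$k$&extra fibers&$\mu$&dimension $n$\\ \hline
$3$&odd&$\mu$ fibers $I_2$&$0,\dots,17$&$9k-1-\mu$\\
$5$&odd&$\mu$ fibers $I_2$&$0,\dots,13$&$7k+1-\mu$\\
$7$&odd&$\mu$ fibers $I_2$&$0,\dots,5$&$5k+3-\mu$\\
$7$&odd&$I_4,I_4$; or $I_8$; or $I_8,I_2$&$6$; $7$; $8$&$5k+3-\mu$\\
$7$&even&$I_3,I_3$&$4$&$5k-1$
\end{tabular}
\caption{The families. Each has Euler number $12k$ and $k-1$ fibers $I_p$ besides the extra ones. Here $\mu=\sum(m-1)$, summed over the extra fibers $I_m$.}\label{overview}
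\end{table}

Several ideas are borrowed. Orthogonal groups were obtained from elliptic surfaces by Hall \cite{Ha} and Zywina \cite{Zy}, who exclude fibers $I_m$ with $p\mid m$. We follow them in using the classification of reflection groups, and we follow Zywina in reading off spinor norms from Frobenius elements. Real modular surfaces were used to attain a Hodge-theoretic bound by Mangolte \cite{Man}.

After recalling the background, we show that the families are rational (Section \ref{family}), construct their real members (Section \ref{real}) and determine the Galois group (Section \ref{group}).

\section{Theoretical background}
Throughout, $p\in\{3,5,7\}$ unless stated otherwise.

\subsection{Orthogonal groups}\label{orth}
Let $H$ be a non-degenerate quadratic space of dimension $n\ge5$ over $\ff_p$, and write $r_v$ for the reflection in $v$. The kernel of the spinor norm $\mathrm{sp}$ on $SO(H)$ is the perfect group $\Omega(H)$. Zassenhaus' formula \cite{Za} says that, modulo squares,
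\begin{equation}\label{zass}
\mathrm{sp}(g)=2^n\det(1+g)\qquad\text{whenever }\det(1+g)\ne0.
\end{equation}

Suppose that $H$ has discriminant $2^n$. Then it has an orthogonal basis $v_1,\dots,v_n$ of vectors of norm $2$. Put $G=\langle\Omega(H),r_{v_1}\rangle$. This group has index $2$ in $O(H)$ and contains the reflections in all vectors of norm $2$. Let $\bar G$ be its image in $O(H)/\{\pm1\}$. If $n$ is odd, then $-r_{v_1}=r_{v_2}\cdots r_{v_n}\in\Omega(H)$, so $\bar G\cong\Omega_n(p)$. If $n$ is even, then $\bar G=P\Omega^\varepsilon_n(p).2$, with $\varepsilon=+$ exactly when $(-1)^{n/2}$ is a square modulo $p$.

We need the following part of the classification of reflection groups.

\begin{theorem}[Zalesskii--Serezhkin \cite{ZS}]\label{ZS}
Let $n>10$. An irreducible subgroup of $O(H)$ generated by reflections contains $\Omega(H)$, or is monomial over $\bar\ff_p$, or is $S_{n+1}$ or $S_{n+2}$ with the transpositions acting as its reflections.
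\end{theorem}

\subsection{Elliptic surfaces}
See \cite{SS} for general facts. Let $\cV=\cO(2k)\oplus\cO(4k)\oplus\cO(6k)$ be the sheaf on $\pp^1_t$ of polynomials $Q=g_2x^2+g_1x+g_0$. Let $\cW=x^3+H^0(\cV)$, an affine space of dimension $12k+3$. If $F\in\cW$ and the surface $y^2=F$ has only rational double points, let $X_F$ be its minimal resolution. It is simply connected, has Euler number $12k$ and has $p_g=k-1$. The lattice $H^2(X_F,\zz)$ has rank $12k-2$ and determinant $-1$. We use the negative of the intersection form, so that roots have norm $2$.

Let $N\subset H^2(X_F,\zz)$ be spanned by the zero section and the fiber components. It is the orthogonal sum of a plane of determinant $-1$ and of root lattices, a fiber $I_m$ contributing $A_{m-1}$. The torsion of $H^2/N$ is the group of torsion sections. Let $\bar N$ be the image of $N$ in $H^2(X_F,\ff_p(1))$, and set
\[H_F=\bar N^\perp/(\bar N\cap\bar N^\perp).\]
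This is a non-degenerate quadratic space, on which the Galois group of a field of definition acts orthogonally.

\begin{lemma}\label{tors}
Suppose that $X_F$ has a fiber of type $II$ or $I_m^*$, or that all its singular fibers have type $I_m$ and those $m$ which are divisible by $p$ have sum at most $pk$. Then $X_F$ has no section of order $p$ over $\cc$.
\end{lemma}
\begin{proof}
Torsion sections inject into the smooth part of each fiber, which settles the first case. In the second, a section of order $p$ meets the identity component of each $I_m$ with $p\nmid m$. The quotient by this section has a fiber $I_{pm}$ there. Isogenous surfaces have the same Euler number, so $12k\ge p(12k-pk)$. But $p(12-p)>12$.
\end{proof}

We use Brieskorn's simultaneous resolution in the following form \cite{Br,Sl}. Let $R$ be the root lattice of the singular points of $y^2=F_1$, and consider a family of nearby $F$ with constant singularity type. Then $R$ embeds in $H^2(X_F,\zz)$, is orthogonal to the zero section and the fiber, and contains the exceptional curves of $X_F$. The local monodromy acts through the Weyl group $W(R)$.

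Finally, we need an arithmetic result.

\begin{theorem}[Elsenhans--Jahnel {\cite[\S1]{EJ}}]\label{EJ}
Let $X$ be a smooth projective surface over $\ff_q$, with $q$ prime to $2p$, which lifts to the Witt ring and has torsion-free crystalline cohomology. Let $\phi$ be the Frobenius on $H^2(X_{\bar\ff_q},\qq_p(1))$, and let $b_2$ be the dimension of this space. Then $2^{b_2}q^{p_g}\det(1+\phi)$ is the square of a rational number.
\end{theorem}

For a family in characteristic zero, the hypotheses hold at all closed points of a suitable model over $\zz$.

\section{Rational families of elliptic surfaces}\label{family}
\subsection{Data of the families}
Fix a family from Table \ref{overview}, with $k$ sufficiently large. For each $p$, every large $n$ occurs in the last column. Let $\bm=(m_1,\dots,m_l)$ consist of $k-1$ entries $p$, followed by the indices of the extra fibers, and put $r_j=\lceil m_j/2\rceil$. The extra indices are prime to $p$ and have sum at most $34$. The table also gives
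\begin{equation}\label{num}
\sum_j r_j\le4k+1,\qquad\sum_j\lfloor m_j/2\rfloor<4k.
\end{equation}
We say that $F$ has \emph{type $\bm$} if $X_F$ has fibers $I_{m_j}$ over distinct finite points $t_j$ and all its other fibers are irreducible. These $l$ fibers are called \emph{marked}.

\begin{lemma}\label{disc}
If $F$ has type $\bm$, then $H^2(X_F,\zz)/N$ has no $p$-torsion, the radical of $\bar N$ has dimension $k-1$, and $H_F$ has dimension $n=(12-p)k+p-4-\mu$ and discriminant $2^n$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{tors}. Each $A_{p-1}$ has a one-dimensional radical modulo $p$, and the other summands of $N$ have none. Hence
\[\dim H_F=12k-2-\bigl(2+(k-1)(p-1)+\mu\bigr)-(k-1)=n.\]
The reduction of $A_{p-1}$ modulo its radical has the discriminant of $A_{p-2}$, which is $-1$ modulo $p$. Each radical vector accounts for a hyperbolic plane in $H^2$, again of discriminant $-1$. So the discriminant of $H_F$ is the product of the extra indices. For $p=3,5$ this is $2^\mu$, and $\mu\equiv n \pmod 2$. For $p=7$ both this product and $2$ are squares.
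\end{proof}

\subsection{Parametrization}
A \emph{datum} $D$ consists of distinct points $t_j\in\mathbb A^1$ and polynomials $u_j$ of degree less than $r_j$ in $s=t-t_j$. The data form an open subset of an affine space of dimension $\sum(1+r_j)$. Near $t_j$ we write $w=x-u_j$. Let $P_D$ be the set of $F\in\cW$ which lie in the ideals $(w^2,s^{r_j}w,s^{m_j})$ for all $j$, so that
\begin{equation}\label{local}
F=w^3+\alpha_jw^2+\beta_js^{r_j}w+\gamma_js^{m_j}
\end{equation}
with polynomials $\alpha_j,\beta_j,\gamma_j$ in $s$. If their constant terms are general, the fiber at $t_j$ is $I_{m_j}$. It is split exactly when $\alpha_j(0)$ is a square. Conversely, a fiber $I_{m_j}$ gives a unique expression \eqref{local}, in which $u_j$ is the truncation of the root of $\partial F/\partial x$ passing through the node.

Let $\cM_D\subset\cV$ be the subsheaf defined by the same ideals. It has degree $12k-\sum(m_j+r_j)$. Write
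\[\cM_D\cong\cO(e_1)\oplus\cO(e_2)\oplus\cO(e_3),\qquad e_1\ge e_2\ge e_3.\]
The set $P_D$ is empty or an affine space under $H^0(\cM_D)$, and it is non-empty if $H^1(\cM_D)=0$. Let $\cS$ be the variety of pairs $(D,F)$ with $F\in P_D$. Over the data with $H^1(\cM_D)=0$, it is an affine bundle whose total space has dimension
\[d=12k+3-\sum_j(m_j-1).\]
Let $J$ be the set of all indices $j$ if $p\le5$, and the set of extra indices if $p=7$.

\begin{lemma}\label{bundle}
\begin{itemize}
\item[a)] For general $D$ we have $e_3\ge\lfloor(k-1)/3\rfloor-34$.
\item[b)] For general $D$, the affine map $P_D\to\mathbb A^J$, $F\mapsto(\alpha_j(0))_{j\in J}$, is surjective.
\item[c)] The part of $\cS$ where $H^1(\cM_D)\ne0$ has dimension less than $d$.
\end{itemize}
\end{lemma}
\begin{proof}
a) By semicontinuity, one example suffices. The extra fibers lower $e_3$ by at most $34$, so we omit them. The ideals for $p=3,5$ contain those for $p=7$, so we take $p=7$. Adding a point if necessary, we assume that there are $2b\in\{k-1,k\}$ points $t_j$. Let $C=\prod(t-t_j)$.

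Choose $u_j\equiv t^{k+3b}\pmod{s^3}$. Let $\cE\subset\cO\oplus\cO(2k)$ be the sheaf of linear polynomials $\ell_1x+\ell_0$ such that $C^3$ divides $\ell_1t^{k+3b}+\ell_0$. It has degree $2k-6b$. A section of $\cE(3b-k-1)$ has $\deg\ell_1<3b-k$ and $\deg\ell_0<k+3b$. Then $\ell_1t^{k+3b}+\ell_0$ has degree less than $6b$, so it vanishes, and so does the section. Hence $\cE\cong\cO(k-3b)^2$.

The subsheaf $\mathrm{Sym}^2\cE\otimes\cO(2k)\cong\cO(4k-6b)^3$ of $\cV$ has the local basis $w^2,s^3w,s^6$. Thus $\cM_D$ consists of those of its sections whose value at each $t_j$ is a multiple of $w^2$. By varying the coefficient of $s^3$ in $u_j$, we can make $w$ span any line but one in the fiber of $\cE$. Trivialize $\pp(\cE)$, choose three general lines, and use each of them at $\lfloor2b/3\rfloor$ or more of the points. Their squares form a basis of the symmetric square. So $\cM_D$ splits into three line bundles, each of degree at least $4k-8b+\lfloor2b/3\rfloor\ge\lfloor(k-1)/3\rfloor$.

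b) Let $\cM'\subset\cM_D$ be defined by $g_2(t_j)=0$ for $j\in J$. We need $H^1(\cM')=0$. For $p=7$ this follows from a), as $|J|\le5$. For $p\le5$, take $u_j=0$ for $j\le k-1$. Without the extra fibers, $\cM'$ contains $\cO(k+1)\oplus\cO(k+3)\oplus\cO(k+5)$, and the extra fibers cost a twist by at most $34$.

c) Suppose that $e_3\le-2$, and put $f=8k-\sum m_j$. The discriminant $g_1^2-4g_0g_2$ is a generically non-degenerate quadratic form $\cM_D\to\cO(f)$. By \eqref{num} we have $\deg\cM_D\ge f-1$, so $e_1+e_2>f$. Therefore $\cO(e_1)$ is orthogonal to $\cO(e_1)\oplus\cO(e_2)$. Non-degeneracy forces $e_1+e_3\le f$. Hence $e_2\ge-1$ and $h^1(\cM_D)=-e_3-1$.

Over $\cc(t)$, the isotropic line $\cO(e_1)$ is spanned by the square of some $\ell=\ell_1x-\ell_0$. Its orthogonal complement $\cO(e_1)\oplus\cO(e_2)$ consists of the multiples of $\ell$. If $\ell_1=0$, then $\cO(e_3)$ is the image of $Q\mapsto g_2$, which is $\cO(2k)$; this is impossible. So we may take $\ell_1,\ell_0$ to be coprime binary forms of degrees $\delta\ge0$ and $\delta+2k$. Then $\cO(e_3)$ is the image of
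\[\cM_D\to\cO(6k+2\delta),\qquad Q\mapsto\ell_1^2\,Q(\ell_0/\ell_1).\]
Put $\nu_j=\min(r_j,\mathrm{ord}_{t_j}(\ell_0-\ell_1u_j))$ and $\lambda_j=\min(2\nu_j,m_j)$. Evaluating on $w^2$, $s^{r_j}w$ and $s^{m_j}$ shows that the cokernel has length $\lambda_j$ at $t_j$. It vanishes elsewhere. Therefore
\[h^1(\cM_D)=\sum\lambda_j-6k-2\delta-1.\]
In particular there are only finitely many possibilities for $\delta$ and the $\nu_j$; fix one. The form $\ell$ depends on $2k+2\delta+1$ parameters up to scaling, and it determines $u_j$ modulo $s^{\nu_j}$. So the data in question have codimension at least $\sum\nu_j-2k-2\delta-1$. The fibers $P_D$ exceed their generic dimension by at most $h^1(\cM_D)$. This part of $\cS$ thus has dimension at most
\[d-4k+\sum(\lambda_j-\nu_j)\le d-4k+\sum\lfloor m_j/2\rfloor<d.\qedhere\]
\end{proof}

Put $\eta_j=1$ for the fibers $I_p$ and, in the last row of Table \ref{overview}, for the first of the two extra fibers. Put $\eta_j=-7$ for all other marked fibers. Let $\cS^\circ\subset\cS$ be a non-empty open subset, defined over $\qq$, on which $D$ is general and $F$ has type $\bm$. We shrink it so that the $X_F$ form a smooth projective family. Define an \'etale cover $U\to\cS^\circ$ by
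\[\alpha_j(0)=\eta_jy_j^2\qquad(j\in J).\]
By Lemma \ref{bundle}, the $\alpha_j(0)$ with $j\in J$ are part of a system of birational coordinates on $\cS^\circ$. Hence \emph{$U$ is rational over $\qq$}. Moreover $\dim(\cS\setminus\cS^\circ)<d$. The spaces $H_F$ define a representation
\[\rho:\pi_1(U)\to O(H).\]

\section{Real members of the families}\label{real}
\subsection{Modular surfaces from polygons}
Identify points of $\pp^1(\qq)$ with primitive vectors of $\zz^2$ up to sign, and put $[v,v']=|\det(v,v')|$. Let $\Pi$ be an ideal polygon in the upper half plane $\mathfrak H$ with $2k+2$ vertices in $\pp^1(\qq)$. Suppose that $[v,v']\in\{1,2\}$ for adjacent vertices, and underline every second vertex.

To each side we attach the linear map $\sigma$ which negates its underlined endpoint and fixes the other one. This map lies in $GL_2(\zz)$, since two primitive vectors of determinant $2$ are congruent modulo $2$. It acts on $\mathfrak H$ as the reflection in that side. By Poincar\'e's theorem, these reflections generate a free product of groups of order $2$, with fundamental domain $\Pi$. So the group $\Lambda\subset GL_2(\zz)$ generated by the maps $\sigma$ acts faithfully on $\mathfrak H$, and $\Lambda^+=\Lambda\cap SL_2(\zz)$ is torsion-free.

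Let $X_0$ be the elliptic modular surface of $\Lambda^+$ \cite{Sh}. Its base is the double of $\Pi$, a sphere. The group $\Lambda$ acts on the universal elliptic curve $\mathfrak H\times\rr^2/\zz^2$, the elements of determinant $-1$ acting antiholomorphically. This gives $X_0$ a real structure for which the real locus of the base is the boundary of $\Pi$.

At a vertex $v$ with neighbors $v^\pm$, the two maps $\sigma$ have the same eigenvalue on $v$. Their product is therefore unipotent. Moving $v$ to $\infty$ shows that the fiber at $v$ is $I_m$ with
\begin{equation}\label{width}
m=\frac{2\,[v^-,v^+]}{[v^-,v]\,[v,v^+]}.
\end{equation}
There are no other singular fibers. The Euler number is the index of $\Lambda^+$ in $PSL_2(\zz)$, which is $12k$ because $\Pi$ has area $2k\pi$. A real multiplicative fiber is split or non-split according to the sign by which complex conjugation acts on its vanishing cycle. So, after a quadratic twist by $-1$ if necessary, the split fibers are exactly those at the $k+1$ underlined vertices.

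We build $\Pi$ from the following blocks:
\[
\begin{array}{ll}
p=3:&0,\ \underline1,\ 3;\\[3pt]
p=5:&0,\ \underline2,\ 5/2,\ \underline3,\ 5;\\[3pt]
p=7:&0,\ \underline2,\ 7/3,\ \underline3,\ 7/2,\ \underline4,\ 14/3,\ \underline5,\ 7.
\end{array}
\]
By \eqref{width}, each underlined vertex has $m=p$. Join $h$ translates of the block to form a path from $0$ to $L=ph$. Close it up with the two ends
\[\infty,\ \underline{-1/2},\ 0\qquad\text{and}\qquad L,\ \underline{L+1/2},\ \infty,\]
whose underlined vertices have $m=1$. For $p=3,5$ this gives every large odd $k$, and for $p=7$ it gives $k=4h+1$. To reach the other values of $k$ for $p=7$, replace one or both ends by
\[\infty,\ \underline{-3/2},\ -10/7,\ \underline{-24/17},\ -7/5,\ \underline{-1},\ 0
\qquad\text{and}\qquad
L,\ \underline{L+2},\ L+7/3,\ \underline{L+5/2},\ \infty.\]
Their underlined vertices have $m=7,1,7$ and $m=7,3$ respectively. The new right end is used exactly when $k$ is even.

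In every case, the split fibers of $X_0$ are the $I_{m_j}$ with $\eta_j=1$, together with one or two fibers $I_1$. The non-split fiber at the vertex $\infty$ has $m\ge2L>34$.

\subsection{Deformation of the surfaces}
\begin{lemma}\label{deform}
Let $F_0\in\cW$, and suppose that the singular fibers of $X_{F_0}$ are fibers $I_{n_i}$ over finite points. For $F$ near $F_0$, let $q_i(F)$ be the monic factor of degree $n_i$ of the discriminant of $F$ whose roots lie near the $i$-th point, translated so that these roots have sum zero. Then $F\mapsto(q_i(F))_i$ is a submersion at $F_0$.
\end{lemma}
\begin{proof}
We may assume $F_0=x^3+Ax+B$. Near the $i$-th point, the discriminant is a unit times the value of $F$ at its critical point $u_i(s)$ near the node. So, up to multiplication by units, the differential is
\[H^0(\cV)\to\bigoplus_i\cc[s]/(s^{n_i-1}),\qquad Q\mapsto(Q(u_i))_i.\]
The corresponding map of sheaves is onto; let $\mathcal K$ be its kernel. It contains the multiples of $\partial F_0/\partial x$. By Euler's relation it also contains the multiples of the two partial derivatives of $Ax+B$ with respect to homogeneous coordinates on $\pp^1$. This gives a map $\cO(2k)\oplus\cO(1)^2\to\mathcal K$. The $j$-invariant has poles and so is not constant. Hence the Jacobian of $A$ and $B$ is non-zero, and the map has torsion cokernel. It follows that $H^1(\mathcal K)=0$, so the differential is onto.
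\end{proof}

Choose a real coordinate on the base for which all singular fibers of $X_0$ lie over finite points. By Lemma \ref{deform}, we can deform $X_0$ over $\rr$ as follows. We keep all split fibers. We break the large non-split fiber into real fibers, namely the $I_{m_j}$ with $\eta_j=-7$ and some fibers $I_1$. We break every other non-split fiber into real fibers $I_1$. The new fibers are non-split, since the sign of $\alpha(0)$ in \eqref{local} does not change under a small deformation. We obtain a real $F$ of type $\bm$ with the following property.
\begin{quote}
(R) All singular fibers are real and multiplicative, exactly $k+1$ of them are split, and the $j$-th marked fiber is split if and only if $\eta_j>0$.
\end{quote}
Apply Lemma \ref{deform} again, at this $F$. It shows that the nearby real polynomials of type $\bm$ form a manifold of dimension $d$, and they all satisfy (R). This manifold embeds in $\cS(\rr)$ and cannot lie in a subvariety of dimension less than $d$. So it meets $\cS^\circ$. By (R), the resulting point lifts to a real point of $U$.

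\subsection{The action of complex conjugation}
\begin{prop}\label{conj}
If $F$ has type $\bm$ and satisfies {\rm(R)}, then complex conjugation acts on $H_F$ as $-1$.
\end{prop}
\begin{proof}
We show that the real structure $c$ acts as $+1$ when the Tate twist is omitted. On the class of a curve, $c$ acts by $[C]\mapsto-[c(C)]$. For a singular fiber, let $\chi$ be the Euler characteristic of its real locus, and let $\tau$ be the trace of $c$ on the span of its non-identity components.

A split $I_m$ has $\chi=-m$ and $\tau=-(m-1)$. A non-split $I_m$ has $(\chi,\tau)=(1,0)$ for odd $m$, and $(\chi,\tau)=(0,-1)$ for even $m$. So $\chi-\tau$ is $-1$ for split fibers and $+1$ for non-split fibers.

Smooth fibers contribute nothing to the Euler characteristic of $X_F(\rr)$. The Lefschetz formula therefore gives $\sum\chi=2+\mathrm{tr}(c\mid H^2)$, while $\mathrm{tr}(c\mid N)=-2+\sum\tau$. Let $e$ be the number of singular fibers. Then $H^2/N$ has rank $e-4$, and the trace of $c$ on it is
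\[\sum(\chi-\tau)=e-2(k+1).\]
So the eigenvalue $-1$ has multiplicity $k-1$ on $H^2/N$. Since $p$ is odd and $H^2/N$ has no $p$-torsion, the same holds on $(H^2/N)\otimes\ff_p$, and on its dual $\bar N^\perp$.

The radical $\bar N\cap\bar N^\perp$ has dimension $k-1$. It lies in the span of the components of the fibers $I_p$, which are split, so $c=-1$ on it. Hence the radical is the whole $(-1)$-eigenspace of $\bar N^\perp$, and $c=1$ on the quotient.
\end{proof}

\section{Determination of the Galois group}\label{group}
\subsection{The geometric monodromy}
We work over $\cc$. Fix a general datum $D$. Let $P\subset P_D$ be the affine subspace obtained by giving $\alpha_j(0),\beta_j(0),\gamma_j(0)$ fixed general values at the extra fibers. Since $k$ is large, Lemma \ref{bundle}a) gives the following interpolation property.
\begin{quote}
$(*)$ Subject to the conditions defining $P$, the Taylor expansions of $F\in P$ can be prescribed to any bounded order at any bounded number of points of $\pp^1$.
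\end{quote}

Let $P^\circ\subset P$ be the set of polynomials of type $\bm$. Its complement consists of the hyperplanes $\alpha_j(0)=0$ and $\gamma_j(0)=0$ for $j\le k-1$, and of the closure $Z$ of the set of $F$ for which the curve $F=0$ is singular away from the marked fibers. By $(*)$, the pairs consisting of such an $F$ and such a singular point form an affine bundle over an irreducible surface. So $Z$ is irreducible.

Again by $(*)$, the general members of these hypersurfaces differ from those of $P^\circ$ at a single point. On $Z$ there is one more node, lying in a fiber $I_2$. On $\gamma_j(0)=0$ the fiber $I_p$ becomes $I_{p+1}$. On $\alpha_j(0)=0$ it becomes $I^*_{p-3}$.

Let $\Gamma\subset O(H)$ be the monodromy group over $P^\circ$. It is generated by the conjugates of small loops around these hypersurfaces. Let $\Gamma_0$ be the normal subgroup generated by the loops around $Z$.

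\begin{prop}\label{geom}
We have $\Gamma_0=G$. If $p=7$, the loops around the hyperplanes $\alpha_j(0)=0$ also act by elements of $G$.
\end{prop}
\begin{proof}
\emph{Step 1: Local monodromy.} A loop around $Z$ acts as the reflection in a root $v$ orthogonal to $N$. Call the $\Gamma$-conjugates of $\pm v$ \emph{vanishing roots}, and let $V\subset H$ be their span.

A loop around $\gamma_j(0)=0$ acts by an element of $W(A_p)=S_{p+1}$ which preserves the set of simple roots of $A_{p-1}$. Such an element normalizes $S_p$, hence lies in $S_p$, hence is trivial.

For $\alpha_j(0)=0$ we use a more degenerate point. Put $r=(p+1)/2$ and consider
\[f_\theta=(w+s)(w-s^{r-1})^2+(s-\theta)^2w^2.\]
This has the form \eqref{local} and is singular at $(s,w)=(\theta,\theta^{r-1})$. In terms of $w'=w-s^{r-1}$, the leading quasi-homogeneous part of $f_0$ is $sw'^2+s^{p+1}$, or $2sw'^2+s^4$ if $p=3$. So $f_0$ has a singularity $D_{p+2}$. Let $F_1\in P$ be general among the polynomials agreeing with $f_0$ to high order at $t_j$. By $(*)$, it is a limit of members of $P$ which agree with $f_\theta$ modulo $(s-\theta)^2$. Thus $F_1$ lies both on $Z$ and on $\alpha_j(0)=0$.

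Choose standard coordinates $\epsilon_1,\dots,\epsilon_{p+2}$ on $R=D_{p+2}$ in which the marked $A_{p-1}$ consists of the roots $\epsilon_a-\epsilon_b$ with $a,b\le p$. The only roots of $R$ orthogonal to it are $\pm\epsilon_{p+1}\pm\epsilon_{p+2}$. Since $F_1\in Z$, one of these is a vanishing root.

A loop around $\alpha_j(0)=0$ near $F_1$ acts by some $g\in W(R)$. It changes the sign of $\sqrt{\alpha_j(0)}$, so it reverses the chain of simple roots of $A_{p-1}$. Hence $g$ permutes $\epsilon_1,\dots,\epsilon_p$ and changes all their signs. As $p$ is odd, $g$ makes an odd number of sign changes among $\epsilon_{p+1},\epsilon_{p+2}$. It therefore interchanges $\pm(\epsilon_{p+1}+\epsilon_{p+2})$ with $\pm(\epsilon_{p+1}-\epsilon_{p+2})$, and all four are vanishing roots.

Now $(g-1)\bar N^\perp$ lies in the part of $R\otimes\ff_p$ orthogonal to $A_{p-1}$. That part is spanned by $\epsilon_{p+1}$, $\epsilon_{p+2}$ and the radical vector $\epsilon_1+\dots+\epsilon_p$. So $(g-1)H$ lies in the plane $\langle\epsilon_{p+1},\epsilon_{p+2}\rangle\subset V$. On this plane $g$ is a signed permutation, hence a product of reflections in vectors of norm $1$ or $2$. Since $2$ is a square modulo $7$, this proves the second assertion.

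We have also shown that $\Gamma$ is generated by elements $g$ with $(g-1)H\subset V$ and $\dim(g-1)H\le2$. In particular, $\Gamma$ fixes $V^\perp$ pointwise.

\emph{Step 2: There are no invariants.} Let $T=\mathbb A^1\setminus\{t_1,\dots,t_l\}$. Let $Y\subset T\times P$ be the set of $(t,F)$ for which the cubic $F(t,x)$ has distinct roots. Let $\cL$ be the local system on $Y$ given by the first cohomology modulo $p$ of the corresponding elliptic curves. By $(*)$, $Y$ is an affine bundle over the product of $T$ with the space of monic cubics with distinct roots. The fundamental group of the latter space is the braid group on three strands, and a central element of it acts on $\cL$ as $-1$. Hence $H^1(Y,\cL)=0$.

Let $P'\subset P^\circ$ be the complement of a hypersurface in $P$, chosen so that the part $Y'$ of $Y$ above it is a topological fiber bundle, with fibers $Y_F$. The general member of any irreducible hypersurface in $P$ either has type $\bm$ or is one of the degenerations listed above. By Lemma \ref{tors} it has no section of order $p$. So $\cL$ has no non-zero section on any divisorial component of $Y\setminus Y'$, and the Gysin sequence gives $H^1(Y',\cL)=0$. Likewise $H^0(Y_F,\cL)=0$ for $F\in P'$. The Leray spectral sequence then shows that $\pi_1(P')$ has no non-zero invariants in $H^1(Y_F,\cL)$.

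Restrict classes in $\bar N^\perp$ to the part of $X_F$ above the affine curve $Y_F$. They are orthogonal to the fiber, so they land in $H^1(Y_F,\cL)$. The kernel consists of those which are combinations of fiber components, and this is $\bar N\cap\bar N^\perp$. Thus $H$ embeds equivariantly in $H^1(Y_F,\cL)$. It follows that $H^\Gamma=0$, and by Step 1 that $V=H$.

\emph{Step 3: The group.} By $(*)$, $P$ contains a member with the $E_8$-singularity $x^3+s^5$ in an unmarked fiber, and it induces a versal deformation of this singularity. So the vanishing roots include a root system $E_8$, and $\Gamma_0$ contains $W(E_8)$ as a subgroup generated by reflections.

Join two vanishing roots if they are not orthogonal. Since $V=H$, the spans of the connected components of this graph form an orthogonal direct decomposition of $H$. They are permuted transitively by $\Gamma$, so each has dimension at least $8$. An element $g$ with $\dim(g-1)H\le2$ cannot move such a summand to another one. Hence the graph is connected. A non-zero $\Gamma_0$-stable subspace is non-orthogonal to some vanishing root, so it contains that root, and then all of them. Thus $\Gamma_0$ is irreducible.

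In a monomial or symmetric group as in Theorem \ref{ZS}, a subgroup generated by reflections is an extension of a product of symmetric groups by an abelian group. But $W(E_8)$ has the composition factor $\Omega_8^+(2)$. So $\Gamma_0\supset\Omega(H)$. As $\Gamma_0$ is generated by reflections in vectors of norm $2$, it equals $G$.
\end{proof}

\subsection{The arithmetic monodromy}
Let $\kappa=\qq(\sqrt{-7})$.

\begin{prop}\label{arith}
We have $\rho(\pi_1(U_{\bar\qq}))=\rho(\pi_1(U_\kappa))=G$.
\end{prop}
\begin{proof}
Let $U'\to U_\kappa$ be obtained by adjoining $\sqrt{\alpha_j(0)}$ for all $j$. If $p\le5$, this cover is trivial, since each $\eta_j$ is a square in $\kappa$. If $p=7$, its group is $(\zz/2)^{k-1}$, generated by the loops around the hyperplanes $\alpha_j(0)=0$. These loops act through $G$ by Proposition \ref{geom}. The cover $U'\to\cS^\circ_\kappa$ is unramified along $Z$, so the geometric monodromy group of $U'$ contains $\Gamma_0=G$. It therefore suffices to prove that $\rho(\pi_1(U'))\ne O(H)$.

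Suppose otherwise. Let $g$ act as a generator of the special orthogonal group of an anisotropic plane in $H$, and trivially on the orthogonal complement. Then $g$ has order $p+1\ge4$, has no eigenvalue $-1$, and has non-square spinor norm. By Chebotarev's theorem, $g$ is the image of a Frobenius element $\phi$ at a closed point of a model of $U'$. We may assume that Theorem \ref{EJ} applies there and that the residue field $\ff_q$ has characteristic greater than $7$.

Over $U'$ all marked fibers are split. So $\phi$ acts trivially on $\bar N$, and by duality on $H^2/\bar N^\perp$. Therefore
\[2^{b_2}\det(1+\phi)\equiv2^{2b_2-n}\det(1+g)\not\equiv0\pmod p.\]
By Theorem \ref{EJ} and \eqref{zass}, $\mathrm{sp}(g)$ is the square class of $q^{k-1}$ modulo $p$. If $p\le5$, then $k-1$ is even. If $p=7$, then $q$ is a power of the norm of a prime of $\kappa$, so it is a square modulo $7$. In both cases $\mathrm{sp}(g)$ is trivial, a contradiction.
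\end{proof}

\section{Totally real extensions with groups $\Omega_n(p)$ and $P\Omega_n^\varepsilon(p).2$}
\begin{proof}[Proof of Theorem \ref{main}]
Choose a family of dimension $n$ from Table \ref{overview}. In Section \ref{real} we found a real point of $U$ at which complex conjugation acts on $H$ as $-1$. Since $\kappa$ is imaginary, this conjugation and $\pi_1(U_\kappa)$ generate $\pi_1(U)$. By Proposition \ref{arith}, the projective representation
\[\pi_1(U)\to O(H)/\{\pm1\}\]
has arithmetic and geometric image $\bar G$. It defines a geometrically connected $\bar G$-cover of the $\qq$-rational variety $U$. The fiber over our real point consists of real points, and the same holds on a neighborhood of that point in $U(\rr)$.

Identify a dense open subset of $U$ with an open subset of $\mathbb A^d_\qq$. The neighborhood meets it in a non-empty open set of real points, and the rational lines meeting this set are Zariski dense among all lines. By Bertini's theorem, the cover remains geometrically connected over one of them. This gives a regular $\bar G$-extension of $\qq(t)$ whose fibers are totally real over an open interval. The last assertion follows from Hilbert's irreducibility theorem, since Hilbert sets are dense in $\rr$.
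\end{proof}

\section{Concluding remarks and applications}
For $p=3,5,7$ and large odd $n$, Theorem \ref{main} gives infinitely many absolutely irreducible representations $\mathrm{Gal}(\bar\qq/\qq)\to GL_n(\ff_p)$ with image $\Omega_n(p)$ on which complex conjugation is the identity. The regular extensions also give rational points on inner Hurwitz spaces of these groups whose covers have totally real fibers, as sought in \cite{Ko} for individual groups. We have not tried to find the least admissible $n$.

The method does not reach all primes. The following bound shows why, and it shows that the $k-1$ fibers $I_p$ were necessary.

\begin{prop}
Let $p$ be any odd prime. Let $X_F$ be a real elliptic surface of Euler number $12k$ with only multiplicative singular fibers and no section of order $p$ over $\cc$. Let $a$ be the number of its fibers $I_m$ with $p\mid m$. If complex conjugation acts on $H_F$ as a scalar, then $a\ge k-1$ and $\dim H_F\le(12-p)k+p-4$. In particular, $\dim H_F\le8$ if $p\ge13$.
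\end{prop}
\begin{proof}
Complex conjugation exchanges $H^{2,0}$ and $H^{0,2}$, which have dimension $k-1$. So both its eigenvalues have multiplicity at least $k-1$ on $H^2/N$, and hence on $\bar N^\perp$. One eigenspace must lie in the radical, which has dimension $a$. Thus $a\ge k-1$. Finally,
\[\dim H_F=12k-4-\sum(m-1)-a\le12k-4-pa,\]
where the sum runs over all singular fibers $I_m$.
\end{proof}

For $p=11$ this bound leaves room, but the first inequality in \eqref{num} fails for large $k$, and we have no rational family. The primes $p\ge11$, the simple orthogonal groups in even dimension and the other classical types are not covered by our results.

\begin{thebibliography}{99}
\bibitem{BKW} D.~Barth, J.~K\"onig, A.~Wenz, \emph{An approach for computing families of multi-branch-point covers and applications for symplectic Galois groups}, arXiv:1803.08778.
\bibitem{Br} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), vol.~2, 279--284.
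\bibitem{EJ} A.-S.~Elsenhans, J.~Jahnel, \emph{On the characteristic polynomial of the Frobenius on \'etale cohomology}, Duke Math. J. 164 (2015); arXiv:1106.3953.
\bibitem{Ha} C.~Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. 141 (2008), 179--203.
\bibitem{Ka} E.~E.~Karabiyik, \emph{The groups $SL_2(\ff_{13})$ and $SL_2(\ff_{19})$ are Galois over $\qq$}, arXiv:2609.03946.
\bibitem{KM} J.~Kl\"uners, G.~Malle, \emph{A database for field extensions of the rationals}, LMS J. Comput. Math. 4 (2001), 182--196.
\bibitem{Ko} J.~K\"onig, \emph{Computation of Hurwitz spaces and new explicit polynomials for almost simple Galois groups}, arXiv:1512.05533.
\bibitem{MM} G.~Malle, B.~H.~Matzat, \emph{Inverse Galois Theory}, Springer, 1999.
\bibitem{Man} F.~Mangolte, \emph{Surfaces elliptiques r\'eelles et in\'egalit\'e de Ragsdale--Viro}, Math. Z. 235 (2000); arXiv:math/9807020.
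\bibitem{Re} S.~Reiter, \emph{Galoisrealisierungen klassischer Gruppen}, J. Reine Angew. Math. 511 (1999), 193--236.
\bibitem{SS} M.~Sch\"utt, T.~Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. 60 (2010), 51--160.
\bibitem{Sh} T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.
\bibitem{Sl} P.~Slodowy, \emph{Simple Singularities and Simple Algebraic Groups}, Lecture Notes in Math. 815, Springer, 1980.
\bibitem{ZS} A.~E.~Zalesskii, V.~N.~Serezhkin, \emph{Finite linear groups generated by reflections}, Math. USSR-Izv. 17 (1981), 477--503.
\bibitem{Za} H.~Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962), 434--451.
\bibitem{Zy} D.~Zywina, \emph{The inverse Galois problem for orthogonal groups}, arXiv:1409.1151.
\end{thebibliography}
\end{document}
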